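\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\les}{\lesssim}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Scattering and standing waves for Dirac equations]{Small data scattering for 2d Hartree type Dirac equations: a counterexample and a short proof of a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Lee and Ozawa stated that small $H^s$ solutions of the 2d massive Dirac equation with nonlinearity $c(|\cdot|^{-\gam}*\br{\psi,\beta\psi})\beta\psi$ are global and scatter when $1<\gam<2$ and $s>\gam-1$. We show that this statement is false for every $c\ne0$ and all such $\gam,s$, because the equation has arbitrarily small standing waves. We then give a short proof of two corrected statements, both in the larger range $s>\frac{\gam-1}2$. If the potential is screened at infinity, small solutions are global and scatter. If it is not screened, solutions of size $\epsilon$ stay close to free waves for a time of order $\epsilon^{-4/(2-\gam)}$, and this order is optimal.
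\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{array}{l}
(-i\partial_t+\alpha\cdot D+\beta)\psi=(V*\br{\psi,\beta\psi})\beta\psi\quad\text{in }\R^{1+2},\\
\psi(0)=\psi_0\in H^s(\R^2;\mathbb C^2).
\end{array}\right.
\end{equation}
Here $D=-i\nabla$, the bracket $\br{\cdot,\cdot}$ is the Hermitian product of $\mathbb C^2$, and
\[
\alpha^1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\alpha^2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The model potential is
\begin{equation}\label{riesz}
V(x)=c|x|^{-\gam},\qquad c\in\R\setminus\{0\},\quad 1<\gam<2.
\end{equation}
Without the mass term, the equation with this potential is scaling-critical in $\dot H^{\frac{\gam-1}2}$.

Write $\D=\alpha\cdot D+\beta$, $\rho(u,v)=\br{u,\beta v}$ and $\rho(u)=\rho(u,u)$. With $\br\xi=(1+|\xi|^2)^{1/2}$ we have $\D^2=\br D^2$, and the free propagator is
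\[
U(t)=e^{-it\D}=\sum_{\theta=\pm}e^{-i\theta t\br D}\Pi_\theta(D),\qquad
\Pi_\theta(\xi)=\frac12\Big(I+\theta\,\frac{\alpha\cdot\xi+\beta}{\br\xi}\Big).
\]
A solution of \eqref{eq} is a solution of $\psi=U\psi_0+i\N_V(\psi,\psi,\psi)$, where
\[
\N_V(u_1,u_2,u_3)(t)=\int_0^tU(t-t')\big[(V*\rho(u_1,u_2))\beta u_3\big](t')\,dt'.
\]
It \emph{scatters} forward (backward) in $H^s$ if $U(-t)\psi(t)$ has a limit in $H^s$ as $t\to+\infty$ ($t\to-\infty$).

For the Yukawa potential $\mathcal F^{-1}\br\xi^{-2}$, Tesfahun \cite{T2} proved small data scattering for $s>0$, and Cho and Lee \cite{CL} reached $s=0$. Large data global existence for $s>0$ is due to Georgiev and Shakarov \cite{GS}. The 3d problem is treated in \cite{Y1,T3}. For unscreened potentials with the density $|\psi|^2$ and data in weighted spaces, see \cite{Y2} for the semi-relativistic equation and \cite{LY} for the Dirac equation with $\gam=1$.

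The main theorem of Cho, Lee and Ozawa \cite[Theorem 1.1]{CLO} concerns \eqref{riesz}. It states that, for $s>\gam-1$, every sufficiently small $\psi_0\in H^s$ gives a unique solution in $C(\R;H^s)$, and that this solution scatters in $H^s$. We set out to simplify its proof. This cannot be done at full strength, because \emph{the statement is false}. We know of no earlier correction.

\begin{thm}\label{counter}
Let $V$ be given by \eqref{riesz}, with either sign of $c$. There are $\omega_n\in(-1,1)$ with $|\omega_n|\to1$ and nonzero $\phi_n\in\bigcap_sH^s$ such that $\psi_n=e^{-i\omega_nt}\phi_n$ solves \eqref{eq} with data $\phi_n$, and
\begin{equation}\label{small}
\|\phi_n\|_{H^s}\les_s\|\phi_n\|_{L^2}\les(1-|\omega_n|)^{\frac{2-\gam}4}\longrightarrow0\qquad\text{for every }s\ge0.
\end{equation}
No $\psi_n$ scatters in $L^2$, forward or backward.
\end{thm}

This contradicts the statement of \cite{CLO} for all $c,\gam,s$ that it covers. Restricting the uniqueness class does not save it, since for $s\ge1$ there is no other solution in $C(\R;H^s)$ with data $\phi_n$. The estimate of \cite{CLO} that fails is identified in Remark \ref{error}.

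The example is suggested by the nonrelativistic limit. A slowly varying spinor with one dominant component approximately solves a Schr\"odinger--Hartree equation. That equation is mass-subcritical for $\gam<2$, and it is focusing for one of the two components. Small standing waves are a classical obstruction to scattering for such equations; see \cite[Remark 1.9]{BFGV} for a recent instance. For other Dirac models they were constructed by bifurcation in \cite{CS,BC}. We instead minimize the lowest positive eigenvalue over a ball of scalar potentials. The idea of using the symmetry of the spectrum to obtain a minimization problem is found in Le Treust's work on bag models \cite{LT}. The proof is in Section \ref{sec-non} and does not depend on Sections \ref{sec-null}--\ref{sec-lem}.

The obstruction comes only from the tail of $V$. In the next two theorems, $P_\mu$ are the inhomogeneous Littlewood--Paley operators and $X^s(I)\subset C(I;H^s)$ is the space defined in Section \ref{sec-space}.

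\begin{thm}\label{main}
Let $1\le\gam<2$ and $s>\frac{\gam-1}2$. Suppose that
\begin{equation}\label{pot}
\|P_\mu V\|_{L^1}\le M\mu^{\gam-2}\qquad(\mu=1,2,4,\dots).
\end{equation}
There is $\varepsilon=\varepsilon(s,\gam)>0$ such that, whenever $M\|\psi_0\|_{H^s}^2\le\varepsilon$, problem \eqref{eq} has a unique solution in $X^s(\R)$. This solution scatters in $H^s$ in both time directions.
\end{thm}

\begin{rem}\label{examples}
Let $1<\gam<2$ and $|V|+|x||\nabla V|\les|x|^{-\gam}$. Splitting the integral at $|x|=2|y|$ gives $\|V(\cdot-y)-V\|_{L^1}\les|y|^{2-\gam}$. For $\mu\ge2$ the kernel of $P_\mu$ has mean zero, so $\|P_\mu V\|_{L^1}\les\mu^{\gam-2}$. Hence \eqref{pot} holds with $M\les1+\|V\|_{L^1}$ if $V$ is integrable. Thus Theorem \ref{main} covers $ce^{-m|x|}|x|^{-\gam}$ for every $m>0$, while \eqref{riesz} violates \eqref{pot} only at $\mu=1$. The case $\gam=1$ includes the Yukawa potential, and so recovers the scattering theorem of \cite{T2}.
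\end{rem}

\begin{thm}\label{long}
Let $V$ be given by \eqref{riesz} and let $s>\frac{\gam-1}2$. There is $\varepsilon=\varepsilon(s,\gam,c)>0$ such that, whenever $T\ge1$ and $T^{1-\frac\gam2}\|\psi_0\|_{H^s}^2\le\varepsilon$, problem \eqref{eq} has a unique solution in $X^s([-T,T])$, and
\[
\sup_{|t|\le T}\|\psi(t)-U(t)\psi_0\|_{H^s}\les T^{1-\frac\gam2}\|\psi_0\|_{H^s}^3.
\]
This is false if the exponent $1-\frac\gam2$ is replaced by a smaller one.
\end{thm}

We do not decide whether all small $H^s$ solutions for the potential \eqref{riesz} exist globally. That part of the statement in \cite{CLO} is neither proved nor refuted here.

The proof of Theorems \ref{main} and \ref{long} rests on two observations. First, the square of the symbol of $\rho$ is bounded by the relative group velocity plus a mass term. One change of variables then gives a bilinear estimate for all signs and frequencies at once. Second, we put the two densities of the quadrilinear form in $L^p_tL^{p'}_x$ and $L^{p'}_tL^p_x$ with $p$ slightly below $2$, instead of putting both in $L^2_{t,x}$. The Duhamel term then has finite $p$-variation, and for $p<2$ this is enough to inherit the estimates for free waves.

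As a result we need none of the $U^2$--$V^2$ duality, logarithmic interpolation, modulation cutoffs or angular sectors used in \cite{CLO}, nor the null-form estimates imported there from \cite{T2}. The only dispersive estimate we quote is the linear Strichartz inequality.

\section{Notation and function space}

\subsection{Notations}
\noindent(1) We write $\|\cdot\|$ for the norm of $L^2(\R^2)$, $q'$ for the exponent conjugate to $q$, and $Uf$ for the free wave $t\mapsto U(t)f$. We set $\|f\|_{H^s}=\|\br D^sf\|$, so that $\|\D f\|_{H^s}=\|f\|_{H^{s+1}}$.

\smallskip
\noindent(2) $L^q_IL^r_x$ stands for $L^q(I;L^r(\R^2))$, and $L^q_tL^r_x$ for the case $I=\R$.

\smallskip
\noindent(3) Except in Remark \ref{error}, the letters $\lam,\mu,\nu$ range over $\{1,2,4,\dots\}$. Fix a real radial $\chi\in C_0^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Put $P_1=\chi(D)$ and $P_\mu=\chi(D/\mu)-\chi(2D/\mu)$ for $\mu\ge2$. We write $f_\mu=P_\mu f$ and $\widetilde P_\mu=P_{\mu/2}+P_\mu+P_{2\mu}$, with $P_{1/2}=0$. Thus $\widetilde P_\mu P_\mu=P_\mu$.

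\smallskip
\noindent(4) Implicit constants may depend on $s,\gam,c$ and on fixed exponents, but not on $M$ or on time intervals.

\subsection{The adapted function space}\label{sec-space}
Given $1\le\gam<2$ and $s>\frac{\gam-1}2$, fix $b,\ka,p$ such that
\begin{equation}\label{param}
\frac{\gam-1}2<b<\min\Big(s,\frac12\Big),\qquad 0<\ka<\min(s-b,\,2b-\gam+1),\qquad\frac1p=\frac12+\frac\ka6.
\end{equation}
Then $\ka<1$ and $\frac32<p<2$. For a closed interval $I$, let $X^s(I)$ be the Banach space of those $u\in C(I;H^s)$ whose profile $f(t)=U(-t)u(t)$ satisfies
\[
\|u\|_{X^s(I)}:=\sup_{t\in I}\|f(t)\|_{H^s}+\sup_{t_0<\dots<t_N\text{ in }I}\Big(\sum_{j=1}^N\|f(t_j)-f(t_{j-1})\|_{H^s}^p\Big)^{\frac1p}<\infty.
\]
We abbreviate $X^s=X^s(\R)$. Clearly $\|Ug\|_{X^s}=\|g\|_{H^s}$. An element of $X^s(I)$ extends to $\R$ with the same norm if its profile is kept constant on each side of $I$. A path of finite $p$-variation is Cauchy at $\pm\infty$, so \emph{every element of $X^s$ scatters in both directions}.

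The next lemma combines the embedding $V^p\subset U^q$ with the transfer principle \cite{KT,HHK}. We include the usual stopping time proof.

\begin{lem}[Transfer principle]\label{transfer}
Let $p<q<\infty$ and $1\le r<\infty$. Let $T(t):H^s\to L^r$ be a strongly continuous family of bounded real-linear maps. If $\|T(t)U(t)g\|_{L^q_tL^r_x}\le K\|g\|_{H^s}$ for all $g\in H^s$, then
\[
\|T(t)u(t)\|_{L^q_tL^r_x}\les K\|u\|_{X^s}\qquad\text{for all }u\in X^s.
\]
\end{lem}

\begin{proof}
Let $\|u\|_{X^s}=1$. The profile $f$ is continuous on $[-\infty,\infty]$. For $n\ge0$, set $t_0=-\infty$ and let $t_{j+1}$ be the first time after $t_j$ at which $\|f(t)-f(t_j)\|_{H^s}=2^{-n}$. This process stops after at most $2^{np}$ steps. Freezing $f$ at the latest of these times gives a step function $f^n$ with $\sup_t\|f-f^n\|_{H^s}\le2^{-n}$.

Put $f^{-1}=0$. Then $f^n-f^{n-1}$ is a step function with $O(2^{np})$ steps, and its values have norm $O(2^{-n})$. Applying the hypothesis on each step gives
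\[
\|T(t)U(t)(f^n-f^{n-1})(t)\|_{L^q_tL^r_x}\les K2^{np/q}2^{-n}.
\]
This is summable in $n$ because $p<q$.
\end{proof}

\section{Null-form and bilinear estimates}\label{sec-null}

We use the cases $q=3$ and $q=4$ of the following standard inequality.

\begin{lem}[Klein--Gordon Strichartz estimates; see \cite{MNO,KSV}]\label{stri}
If $2<q\le\infty$ and $\frac1q+\frac1r=\frac12$, then $\|e^{\pm it\br D}f\|_{L^q_tL^r_x}\les\|f\|_{H^{2/q}}$.
\end{lem}

The null structure of $\rho$ is well known \cite{DFS,BH,T2}. We need it in the following form.

\begin{lem}\label{null}
For any signs $\theta,\theta'$, the operator norm $\mathfrak m(\eta,\sigma)$ of $\Pi_{\theta'}(\sigma)\beta\Pi_\theta(\eta)$ satisfies
\[
\mathfrak m(\eta,\sigma)^2\le\Big|\theta\frac\eta{\br\eta}-\theta'\frac\sigma{\br\sigma}\Big|+\frac1{\br\eta\br\sigma}.
\]
\end{lem}

\begin{proof}
The vectors $(y,y_0)=\theta(\eta,1)/\br\eta$ and $(z,z_0)=\theta'(\sigma,1)/\br\sigma$ have length one in $\R^3$. Since $\beta\Pi_{\theta'}(\sigma)\beta=\frac12(I-z\cdot\alpha+z_0\beta)$,
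\[
\mathfrak m^2\le\operatorname{tr}\big(\Pi_\theta(\eta)\beta\Pi_{\theta'}(\sigma)\beta\big)=\tfrac12(1-y\cdot z+y_0z_0).
\]
Now $1-y\cdot z=y_0^2+y\cdot(y-z)\le y_0^2+|y-z|$, and likewise with $z_0^2$ in place of $y_0^2$. Hence $1-y\cdot z\le|y_0z_0|+|y-z|$.
\end{proof}

The next proof uses the Cauchy--Schwarz method of \cite{KM,Bo}. By Lemma \ref{null}, the symbol itself supplies the Jacobian, so no transversality assumption is needed.

\begin{prop}\label{bil}
Let $f,g\in L^2$, and let $\widehat f$ be supported in an axis-parallel square $Q$ of side $\ell\ge1$, with arbitrary center. Then
\[
\|\rho(Uf,Ug)\|_{L^2_{t,x}}\les\ell^{\frac12}\|f\|\|g\|.
\]
\end{prop}

\begin{proof}
We may assume that $f=\Pi_\theta(D)f$, that $g=\Pi_{\theta'}(D)g$, and that $\widehat g$ has compact support. With $\Phi=\theta\br\eta-\theta'\br{\eta-\xi}$,
\[
\rho(Uf,Ug)=(2\pi)^{-4}\iint e^{i(x\cdot\xi-t\Phi)}\br{\widehat f(\eta),\beta\widehat g(\eta-\xi)}\,d\eta\,d\xi.
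\]
By duality, Plancherel's theorem and Lemma \ref{null}, it suffices to show that
\begin{equation}\label{dual}
\iint\Big(|\nabla_\eta\Phi|^{\frac12}+\br\eta^{-\frac12}\br{\eta-\xi}^{-\frac12}\Big)|\widehat f(\eta)||\widehat g(\eta-\xi)|F(\Phi,\xi)\,d\eta\,d\xi\les\ell^{\frac12}\|f\|\|g\|
\end{equation}
when $F$ is the modulus of a Schwartz function and $\|F\|_{L^2(\R^{1+2})}=1$.

For the second term, introduce the scalar waves
\[
u=e^{-i\theta t\br D}\br D^{-\frac12}\mathcal F^{-1}|\widehat f|,\qquad v=e^{-i\theta't\br D}\br D^{-\frac12}\mathcal F^{-1}|\widehat g|.
\]
Up to a constant, this term is the integral of $F(-\tau,\xi)$ against the space-time Fourier transform of $u\bar v$. By Lemma \ref{stri} it is at most $C\|u\|_{L^4_{t,x}}\|v\|_{L^4_{t,x}}\les\|f\|\|g\|$.

By Cauchy--Schwarz, the first term is at most $C\|f\|\|g\|(S_1+S_2)^{1/2}$, where
\[
S_j=\int_{\R^2}\int_Q|\partial_{\eta_j}\Phi|\,F(\Phi,\xi)^2\,d\eta\,d\xi.
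\]
We have $\eta_1/\br\eta=G(\eta_1/\br{\eta_2})$, where $G(y)=y/\br y$ is odd and strictly increasing. So $\partial_{\eta_1}\Phi$ has the same sign as
\[
\theta\frac{\eta_1}{\br{\eta_2}}-\theta'\frac{\eta_1-\xi_1}{\br{\eta_2-\xi_2}},
\]
which is affine in $\eta_1$. For fixed $\xi$ and $\eta_2$, the function $\eta_1\mapsto\Phi$ is therefore monotone on each of two complementary half-lines, and
\[
\int_\R|\partial_{\eta_1}\Phi|\,F(\Phi,\xi)^2\,d\eta_1\le2\int_\R F(\tau,\xi)^2\,d\tau.
\]
Since $\eta_2$ ranges over an interval of length $\ell$, we get $S_1\le2\ell$. In the same way $S_2\le2\ell$. This proves \eqref{dual}.
\end{proof}

\begin{cor}\label{cor}
For $2\le q\le\infty$ and all $\mu,\lam$,
\[
\|P_\mu\rho(Uf_\lam,Ug)\|_{L^q_tL^{q'}_x}\les\min(\mu,\lam)^{\frac12}\|f_\lam\|\|g\|.
\]
\end{cor}

\begin{proof}
The case $q=\infty$ follows from Cauchy--Schwarz in $x$. By H\"older's inequality it remains to treat $q=2$. If $\lam\le\mu$, apply Proposition \ref{bil} with $\ell=4\lam$. If $\lam>\mu$, split $\widehat{f_\lam}$ and $\widehat g$ along a grid of squares of side $\mu$. Because of $P_\mu$, each square interacts with only $O(1)$ squares. Apply Proposition \ref{bil} to each interacting pair and sum by Cauchy--Schwarz.
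\end{proof}

\begin{rem}[No gain at low frequency]\label{error}
Let $\dot P_\mu=\chi(D/\mu)-\chi(2D/\mu)$ for $\mu>0$. Corollary 3.10 of \cite{CLO} implies that
\begin{equation}\label{false}
\|\dot P_\mu\rho(Uf)\|_{L^2([0,\infty)\times\R^2)}\les\mu^{\frac12}\|f\|^2\qquad(\mu\ll1)
\end{equation}
when $f=\Pi_+(D)f$ has frequencies in the unit ball. The factor $\mu^{1/2}$ is what makes the low-frequency sum in \cite[Section 5.1]{CLO} converge.

Estimate \eqref{false} is false. Choose a scalar $h$ with $\widehat h\in C_0^\infty$ and $\dot P_1|h|^2\ne0$, and let $f=\Pi_+(D)(\mu h(\mu\,\cdot),0)^T$. Then $\|f\|\le\|h\|$. As $\mu\to0$,
\[
\mu^{-1}e^{it/\mu^2}(Uf)(t/\mu^2,x/\mu)=e^{-it(\br{\mu D}-1)/\mu^2}\Pi_+(\mu D)(h,0)^T\longrightarrow(e^{it\Delta/2}h,0)^T
\]
in every Sobolev space, locally uniformly in $t$. This rescaling preserves the $L^2_{t,x}$ norm of the density and turns $\dot P_\mu$ into $\dot P_1$. So the left side of \eqref{false} stays bounded away from zero.

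The error enters through Lemmas 3.3 and 3.4 of \cite{CLO}. The first omits the mass term, although $\Pi_+(\xi)\beta\Pi_+(\xi)=\br\xi^{-1}\Pi_+(\xi)$. The second claims a gain in the $L^4_{t,x}$ estimate on small squares, which the same example excludes.
\end{rem}

\section{Proof of Theorems \ref{main} and \ref{long}}

Both theorems follow from one trilinear estimate.

\begin{prop}\label{tri}
Assume \eqref{pot}, and let $I$ be a closed interval containing $0$. Then
\[
\|\N_V(u_1,u_2,u_3)\|_{X^s(I)}\les M\min(1,|I|)^{\frac\ka6}\prod_{j=1}^3\|u_j\|_{X^s(I)}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda$ be the norm of the real-trilinear map $\N_V$ on $X^s(I)$. If $24\Lambda\|\psi_0\|_{H^s}^2\le1$, then $\psi\mapsto U\psi_0+i\N_V(\psi,\psi,\psi)$ is a contraction of the closed ball of radius $2\|\psi_0\|_{H^s}$. Its fixed point satisfies
\begin{equation}\label{close}
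\|\psi-U\psi_0\|_{X^s(I)}\le8\Lambda\|\psi_0\|_{H^s}^3.
\end{equation}
For $I=\R$ we have $\Lambda\les M$. This gives a global solution, and it scatters because it lies in $X^s$.

For uniqueness, note that $\Lambda\to0$ as $|I|\to0$. Two solutions in $X^s$ that agree at some time therefore agree on an interval around it, whose length depends only on their norms. Iterating, they agree everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
For $R\ge1$, split $V=V^0+V^\infty$ with $V^0=\chi(\cdot/R)V$. By Remark \ref{examples}, $V^0$ satisfies \eqref{pot} with $M\les R^{2-\gam}$. The function $V^\infty$ and each of its derivatives are $O(R^{-\gam})$ in $L^\infty$, so
\[
\|(V^\infty*\rho(u_1,u_2))\beta u_3\|_{H^s}\les R^{-\gam}\|u_1\|\|u_2\|\|u_3\|_{H^s}.
\]
The $X^s(I)$ norm of a Duhamel integral is at most twice the $L^1_IH^s$ norm of its source. Hence
\[
\Lambda\les R^{2-\gam}\min(1,|I|)^{\frac\ka6}+R^{-\gam}|I|.
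\]
For $I=[-T,T]$ and $R=T^{1/2}$ this gives $\Lambda\les T^{1-\gam/2}$. The contraction above and \eqref{close} yield existence and the stated bound. Taking $R=1$ shows that $\Lambda\to0$ as $|I|\to0$, which gives uniqueness. The optimality of the exponent is proved at the end of Section \ref{sec-non}.
\end{proof}

\subsection{Proof of Proposition \ref{tri}}
We need two bounds for the density. They are proved in Section \ref{sec-lem}.

\begin{lem}\label{key}
For $u,v\in X^s$, $g\in L^2$ and any interval $I$,
\begin{align}
\|P_\mu\rho(u,v)\|_{L^p_IL^{p'}_x}&\les\min(1,|I|)^{\frac\ka6}\mu^{\frac12-b-s+\ka}\|u\|_{X^s}\|v\|_{X^s},\label{keyA}\\
\|P_\mu\rho(u,Ug)\|_{L^{p'}_tL^p_x}&\les\mu^{\frac12-b+s}\|u\|_{X^s}\|g\|_{H^{-s}}.\label{keyB}
\end{align}
\end{lem}

Extend the $u_j$ to $\R$ and normalize $\|u_j\|_{X^s}=1$. Put $W=V*\rho(u_1,u_2)$, so that
\begin{equation}\label{Wmu}
W_\mu=(\widetilde P_\mu V)*P_\mu\rho(u_1,u_2).
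\end{equation}
We first check that the nonlinearity makes sense. By Sobolev embedding, $\rho(u_1,u_2)$ is bounded and continuous in time with values in $L^{1/(1-b)}$. Bernstein's inequality and \eqref{pot} give $\|W_\mu(t)\|\les M\mu^{\gam-1-2b}$, which is summable. Thus $W\beta u_3=\sum_\mu W_\mu\beta u_3$ in $L^1\subset H^{-2}$, uniformly in time. Consequently
\[
\N_V(u_1,u_2,u_3)=\sum_\mu\N^\mu,\qquad\N^\mu(t)=\int_0^tU(t-t')[W_\mu\beta u_3](t')\,dt'.
\]
Each $W_\mu$ has bounded frequency support, so each integrand is continuous in $H^s$.

Let $J\subset I$ be a bounded interval and let $g\in L^2$. Then
\[
\Big\langle\int_JU(-t)[W_\mu\beta u_3](t)\,dt,\,g\Big\rangle_{L^2}=\int_J\int_{\R^2}W_\mu\,\widetilde P_\mu\rho(u_3,Ug)\,dx\,dt.
\]
H\"older's inequality and \eqref{keyB} give
\[
\Big\|\int_JU(-t)[W_\mu\beta u_3](t)\,dt\Big\|_{H^s}\les\mu^{\frac12-b+s}\|W_\mu\|_{L^p_JL^{p'}_x}.
\]
The integral on the left is the increment over $J$ of the profile of $\N^\mu$, and this profile vanishes at $t=0$. Take $p$-th powers and sum over the intervals of a partition. By \eqref{Wmu}, \eqref{pot} and \eqref{keyA},
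\[
\|\N^\mu\|_{X^s(I)}\les\mu^{\frac12-b+s}\|W_\mu\|_{L^p_IL^{p'}_x}\les M\min(1,|I|)^{\frac\ka6}\mu^{\gam-1-2b+\ka}.
\]
The last exponent is negative by \eqref{param}, so we can sum in $\mu$. \qed

\section{Proof of Lemma \ref{key}}\label{sec-lem}

In both parts we use $\min(\mu,\lam)^{1/2}\le\mu^{\frac12-b}\lam^b$.

\subsection{Proof of \eqref{keyA}}
Normalize $\|u\|_{X^s}=\|v\|_{X^s}=1$, and set $B_{\lam,\nu}=P_\mu\rho(u_\lam,v_\nu)$. By symmetry it suffices to sum over $\lam\le\nu$. Then $B_{\lam,\nu}=0$ unless $\nu\gtrsim\mu$.

Since $p<2$, Lemma \ref{transfer} applies with $q=2$. Using it once in each factor, we get from Corollary \ref{cor}
\begin{equation}\label{L2}
\|B_{\lam,\nu}\|_{L^2_tL^2_x}\les\mu^{\frac12-b}\lam^b(\lam\nu)^{-s}.
\end{equation}
Lemmas \ref{stri} and \ref{transfer} give $\|u_\lam\|_{L^3_tL^6_x}\les\lam^{\frac23-s}$, and likewise for $v_\nu$. Hence
\begin{equation}\label{L3}
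\|B_{\lam,\nu}\|_{L^{3/2}_tL^3_x}\les(\lam\nu)^{\frac23-s}.
\end{equation}
We have $(\frac1p,\frac1{p'})=(1-\ka)(\frac12,\frac12)+\ka(\frac23,\frac13)$. So \eqref{L2}, \eqref{L3} and H\"older's inequality yield
\begin{equation}\label{Lp}
\|B_{\lam,\nu}\|_{L^p_tL^{p'}_x}\les\mu^{\frac12-b}\lam^{b+\ka-s}\nu^{\ka-s}.
\end{equation}
On a bounded interval, H\"older's inequality in $t$ and Bernstein's inequality also give
\[
\|B_{\lam,\nu}\|_{L^p_IL^{p'}_x}\les|I|^{\frac\ka6}\mu^{\frac\ka3}\|B_{\lam,\nu}\|_{L^2_tL^2_x}.
\]
By \eqref{L2} and $\mu\les\nu$, the bound \eqref{Lp} therefore holds on $I$ with the extra factor $|I|^{\ka/6}$. Since $b+\ka<s$, summing over $\lam\ge1$ and $\nu\gtrsim\mu$ proves \eqref{keyA}. \qed

\subsection{Proof of \eqref{keyB}}
By Lemma \ref{transfer} with $q=p'$, we may assume $u=Uf$. Write $f=\sum_\lam f_\lam$ and apply Corollary \ref{cor} to each term.

If $\lam\le8\mu$, only the frequencies $|\xi|\les\mu$ of $g$ contribute. These terms add up to at most a constant times
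\[
\sum_\lam\mu^{\frac12-b}\lam^{b-s}\|f\|_{H^s}\,\mu^s\|g\|_{H^{-s}}\les\mu^{\frac12-b+s}\|f\|_{H^s}\|g\|_{H^{-s}}.
\]
If $\lam>8\mu$, only the frequencies $|\xi|\sim\lam$ of $g$ contribute. By Cauchy--Schwarz, these terms add up to at most a constant times
\[
\mu^{\frac12}\sum_{\lam\sim\nu}\|f_\lam\|\|g_\nu\|\les\mu^{\frac12}\|f\|_{H^s}\|g\|_{H^{-s}}.
\]
As $s>b$, this proves \eqref{keyB}. \qed

\section{Nonexistence of scattering}\label{sec-non}

We now prove Theorem \ref{counter}. By homogeneity and rotation invariance, $|c||x|^{-\gam}=k*k$, where $k$ is a positive multiple of $|x|^{-1-\gam/2}$. By the Hardy--Littlewood--Sobolev inequality, convolution with $k$ maps $L^{4/(4-\gam)}$ to $L^2$ and $L^2$ to $L^{4/\gam}$. Set $r=\frac4{2-\gam}$. The H\"older and Sobolev inequalities give
\begin{equation}\label{rel}
\|(k*w)\vp\|\les\|w\|\|\vp\|_{L^r}\les\|w\|\|\vp\|_{H^1}.
\end{equation}

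Let $\delta>0$ be small; implicit constants will not depend on it. Define
\[
\mathcal B=\{w\in L^2(\R^2;\R):\|w\|\le\delta\},\qquad\D_w=\D-(k*w)\beta.
\]
For $w\in\mathcal B$, \eqref{rel} and the Kato--Rellich theorem show that $\D_w$ is self-adjoint with domain $H^1$, and
\begin{equation}\label{coer}
\|\D_w\vp\|\ge(1-C\delta)\|\vp\|_{H^1}.
\end{equation}
The charge conjugation $\mathcal C\vp=\alpha^1\overline\vp$ is antiunitary and satisfies
\begin{equation}\label{conj}
\D_w\mathcal C=-\mathcal C\D_w,\qquad\rho(\mathcal C\vp)=-\rho(\vp).
\end{equation}
In particular the spectrum of $\D_w$ is symmetric about $0$. We study
\[
\omega=\inf\{\|\D_w\vp\|:\ w\in\mathcal B,\ \vp\in H^1,\ \|\vp\|=1\}.
\]
By \eqref{coer}, $\omega\ge1-C\delta>0$.

\begin{lem}\label{gap}
For small $\delta$ we have $\omega<1$ and $\delta^2\les(1-\omega)^{2-\frac\gam2}$.
\end{lem}

\begin{proof}
Fix $0\le h\in C_0^\infty$ with $\|h\|=1$, and let $h_L=L^{-1}h(\cdot/L)$. Take $\vp=(h_L,0)^T$ and $w=\delta h_L$. Then
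\[
\D_w\vp=\big((1-k*w)h_L,\ (D_1+iD_2)h_L\big)^T,\qquad k*w=\delta L^{-\frac\gam2}(k*h)(\cdot/L).
\]
With $A=\int(k*h)h^2\,dx>0$ and $B=\|\nabla h\|^2$, it follows that
\[
\omega^2\le1-2A\delta L^{-\frac\gam2}+C\delta^2L^{-\gam}+BL^{-2}.
\]
Choose $L$ so that $A\delta L^{-\gam/2}=BL^{-2}$. Then $\delta^2\sim(L^{-2})^{2-\gam/2}$, so $L$ is large, and $\omega^2\le1-BL^{-2}+CL^{-4}$. Hence $L^{-2}\les1-\omega$.
\end{proof}

\begin{lem}\label{attain}
For small $\delta$ there are $w\in\mathcal B$ and $\vp\in H^1$ with $\|\vp\|=1$ and $\D_w\vp=\omega\vp$.
\end{lem}

\begin{proof}
For fixed $w$, the infimum of $\|\D_w\vp\|$ over unit vectors is the distance from $0$ to the spectrum of $\D_w$. By symmetry this number belongs to the spectrum. So there are $w_n\in\mathcal B$ and unit vectors $\vp_n$ with $(\D_{w_n}-\omega)\vp_n\to0$ in $L^2$. By \eqref{coer} the $\vp_n$ are bounded in $H^1$, and by \eqref{rel}
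\[
0<1-\omega\le\|(\D-\omega)\vp_n\|\le C\delta\|\vp_n\|_{L^r}+o(1).
\]
As in Lions' nonvanishing lemma \cite{Li}, we sum the Sobolev inequality over the unit squares $Q$ of a grid to get
\[
\|\vp_n\|_{L^r}^r\les\|\vp_n\|_{H^1}^2\sup_Q\|\vp_n\|_{L^r(Q)}^{r-2}.
\]
After translating each pair $(w_n,\vp_n)$, we may thus assume that $\|\vp_n\|_{L^r([0,1]^2)}$ is bounded away from zero.

Along a subsequence, $w_n\rightharpoonup w\in\mathcal B$ in $L^2$ and $\vp_n\rightharpoonup\vp$ in $H^1$. By Rellich's theorem $\vp_n\to\vp$ in $L^r_{\rm loc}$, so $\vp\ne0$. Also $k*w_n\rightharpoonup k*w$ in $L^{4/\gam}$, so $(k*w_n)\vp_n\to(k*w)\vp$ as distributions. Therefore $\D_w\vp=\omega\vp$. This equation is linear in $\vp$, and we may normalize $\|\vp\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{The equation.} Take $w,\vp$ from Lemma \ref{attain}, and set $g=k*\rho(\vp)\in L^2(\R^2;\R)$. For $w'\in\mathcal B$ and $0\le t\le1$,
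\[
\omega^2\le\|\D_{w+t(w'-w)}\vp\|^2=\omega^2-2t\omega\int(w'-w)g\,dx+O(t^2).
\]
So $w$ maximizes the functional $w'\mapsto\int w'g\,dx$ on $\mathcal B$. Moreover, by \eqref{rel},
\[
1\le\|\D\vp\|^2=\|\omega\vp+(k*w)\beta\vp\|^2\le\omega^2+2\omega\int wg\,dx+C\delta^2.
\]
As $\delta\to0$ we have $\omega\to1$, and Lemma \ref{gap} gives $\delta^2=o(1-\omega)$ because $\gam<2$. Hence $\int wg\,dx\gtrsim1-\omega$ for small $\delta$. In particular $g\ne0$, and the maximizer must be $w=\delta g/\|g\|$. That is, $w=a^2g$ with $a>0$ and
\begin{equation}\label{amp}
a^2=\frac{\delta^2}{\int wg\,dx}\les(1-\omega)^{1-\frac\gam2}.
\end{equation}

If $c>0$, put $(\phi,\omega_*)=(a\vp,\omega)$. If $c<0$, put $(\phi,\omega_*)=(a\,\mathcal C\vp,-\omega)$. By \eqref{conj}, in both cases
\[
V*\rho(\phi)=a^2\,k*k*\rho(\vp)=k*w\qquad\text{and}\qquad\D_w\phi=\omega_*\phi.
\]
Thus
\begin{equation}\label{stat}
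\D\phi=\omega_*\phi+(V*\rho(\phi))\beta\phi,
\end{equation}
which says that $\psi=e^{-i\omega_*t}\phi$ solves \eqref{eq}.

\smallskip
\emph{Smallness.} We have $\|\phi\|=a$, and $\|\phi\|_{H^1}\les a$ by \eqref{coer}. For each $i\in\{1,2,3\}$,
\[
\|(V*\rho(u_1,u_2))\beta u_3\|\les\|u_i\|\prod_{l\ne i}\|u_l\|_{H^1}.
\]
For $i=1$ this follows from \eqref{rel} and $\|k*\rho(u_1,u_2)\|\les\|u_1\|\|u_2\|_{L^r}$, and $i=2$ is symmetric. For $i=3$, bound the convolution in $L^\infty$, using $V\in L^q+L^\infty$ with $1<q<2/\gam$ and Sobolev embedding.

By the Leibniz rule, with the factor carrying the most derivatives placed in $L^2$, the trilinear expression is bounded on $H^j$ for every integer $j\ge1$. So \eqref{stat} gives
\[
\|\phi\|_{H^{j+1}}\le\|\phi\|_{H^j}+C_j\|\phi\|_{H^j}^3.
\]
By induction $\|\phi\|_{H^j}\les_ja$ for all $j$. Letting $\delta\to0$ along a sequence and using \eqref{amp}, we obtain \eqref{small}.

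The case $j=1$ also shows that the nonlinearity is Lipschitz on bounded subsets of $H^1$. By Gronwall's inequality, $\psi$ is the only solution in $C(\R;H^1)$ with data $\phi$.

\smallskip
\emph{Failure of scattering.} The spectrum of $\D$ does not meet $(-1,1)$. So for $f\in L^2$ and $T\ne0$,
\[
\Big\|\frac1T\int_0^Te^{i\omega_*t}U(t)f\,dt\Big\|\le\frac{2\|f\|}{|T|(1-\omega)}.
\]
Since $e^{i\omega_*t}\psi(t)=\phi$, it follows that
\begin{equation}\label{avg}
\frac1T\int_0^T\|\psi(t)-U(t)f\|\,dt\ge\|\phi\|-\frac{2\|f\|}{|T|(1-\omega)}.
\end{equation}
If $\psi$ scattered to $Uf$ as $t\to\pm\infty$, the left side would tend to $0$ as $T\to\pm\infty$. The right side tends to $\|\phi\|>0$, so $\psi$ does not scatter.
\end{proof}

\begin{proof}[Optimality in Theorem \ref{long}]
The standing wave $\psi$ lies in $X^s(I)$ for every compact $I$, since its profile is $C^1$ in $H^s$. Take $f=\phi$ and $T=4/(1-\omega)$ in \eqref{avg}. By \eqref{small},
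\[
\sup_{0\le t\le T}\|\psi(t)-U(t)\phi\|_{H^s}\ge\tfrac12\|\phi\|\gtrsim\|\phi\|_{H^s},\qquad T^{1-\frac\gam2}\|\phi\|_{H^s}^2\les1.
\]
If $d<1-\frac\gam2$, then $T^d\|\phi\|_{H^s}^2\to0$ as $\delta\to0$. Theorem \ref{long} with the exponent $d$ would then make the supremum $o(\|\phi\|_{H^s})$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} I. Bejenaru and S. Herr, \emph{On global well-posedness and scattering for the massive Dirac--Klein--Gordon system}, J. Eur. Math. Soc. \textbf{19} (2017), 2445--2467.

\bibitem{BFGV} J. Bellazzini, L. Forcella, V. Georgiev and N. Visciglia, \emph{Pseudoconformal characterizations of scattering in weighted Sobolev spaces for non-scaling-invariant mass-subcritical NLS}, arXiv:2611.14390.

\bibitem{Bo} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. 1998, no.~5, 253--283.

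\bibitem{BC} N. Boussa\"id and A. Comech, \emph{Nonrelativistic asymptotics of solitary waves in the Dirac equation with Soler-type nonlinearity}, arXiv:1606.07308.

\bibitem{CL} Y. Cho and K. Lee, \emph{Small data scattering of Dirac equations with Yukawa type potentials in $L^2_x(\R^2)$}, arXiv:2107.11932.

\bibitem{CLO} Y. Cho, K. Lee and T. Ozawa, \emph{Small data scattering of 2d Hartree type Dirac equations}, arXiv:2107.13765. All statements and numbers quoted here refer to the arXiv text.

\bibitem{CS} A. Comech and D. Stuart, \emph{Small amplitude solitary waves in the Dirac--Maxwell system}, arXiv:1210.7261.

\bibitem{DFS} P. D'Ancona, D. Foschi and S. Selberg, \emph{Local well-posedness below the charge norm for the Dirac--Klein--Gordon system in two space dimensions}, arXiv:math/0606587.

\bibitem{GS} V. Georgiev and B. Shakarov, \emph{Global large data solutions for 2D Dirac equation with Hartree type interaction}, Int. Math. Res. Not. 2022, no.~17, 12803--12820.

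\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 917--941.

\bibitem{KSV} R. Killip, B. Stovall and M. Visan, \emph{Scattering for the cubic Klein--Gordon equation in two space dimensions}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1571--1631.

\bibitem{KM} S. Klainerman and M. Machedon, \emph{Space-time estimates for null forms and the local existence theorem}, Comm. Pure Appl. Math. \textbf{46} (1993), 1221--1268.

\bibitem{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. \textbf{58} (2005), 217--284.

\bibitem{LY} K. Lee and C. Yang, \emph{Long-range scattering for 2D Dirac--Hartree equations}, arXiv:2608.12672.

\bibitem{LT} L. Le Treust, \emph{A variational study of some hadron bag models}, arXiv:1207.1017.

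\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

\bibitem{MNO} S. Machihara, K. Nakanishi and T. Ozawa, \emph{Small global solutions and the nonrelativistic limit for the nonlinear Dirac equation}, Rev. Mat. Iberoamericana \textbf{19} (2003), 179--194.

\bibitem{T2} A. Tesfahun, \emph{Long-time behavior of solutions to cubic Dirac equation with Hartree type nonlinearity in $\R^{1+2}$}, Int. Math. Res. Not. 2020, no.~19, 6489--6538.

\bibitem{T3} A. Tesfahun, \emph{Small data scattering for cubic Dirac equation with Hartree type nonlinearity in $\R^{1+3}$}, SIAM J. Math. Anal. \textbf{52} (2020), 2969--3003.

\bibitem{Y1} C. Yang, \emph{Scattering results for Dirac Hartree-type equations with small initial data}, arXiv:1710.11524.

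\bibitem{Y2} C. Yang, \emph{Scattering for 2d semi-relativistic Hartree equations with short range potential}, arXiv:2312.13606.

\end{thebibliography}

\end{document}
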